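\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tr}{\mathrm{tr}}

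\title[Frobenius-projective structures in characteristic two]{The number of Frobenius-projective structures on a general curve in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general curve of genus $g>1$ in characteristic two has exactly $2^{g(N-2)}$ Frobenius-projective structures of level $N\geq 2$. We also show that an ordinary curve has such structures of every level, and that an arbitrary curve has one of level three if and only if its $a$-number is even.
\end{abstract}

\maketitle
\footnotetext{2020 {\it Mathematical Subject Classification}: Primary 14H60, Secondary 14G17.}
\footnotetext{Key words: Frobenius-projective structure, dormant oper, Frobenius descent, theta characteristic, $a$-number.}
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g>1$ over an algebraically closed field of characteristic $p>0$, and let $N$ be a positive integer. Roughly speaking, a {\it Frobenius-projective structure of level $N$} on $X$ is an atlas of \'etale maps to $\bP^1$ whose transition maps are fractional linear transformations with $p^N$-th powers as coefficients. This counterpart of a projective structure on a Riemann surface was introduced by Y.~Hoshi (cf.~\cite{Ho}). It is also studied under the name of a {\it dormant $\mathrm{PGL}_2$-oper of level $N$} (cf.~\cite{W2}). We write
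\begin{align}
\FP_N(X)
\end{align}
for the set of these structures. The basic problems are to decide whether $\FP_N(X)$ is nonempty and to count its elements.

For odd $p$, both problems have been solved. The moduli space in level one was studied by S.~Mochizuki (cf.~\cite{Mo}), and Y.~Wakabayashi proved the formula for its degree conjectured by K.~Joshi (cf.~\cite{W1}). In every level, the moduli space is finite, faithfully flat, and generically \'etale over the moduli stack of curves, and its degree is the number of certain numberings of the edges of a trivalent graph (cf.~\cite{W2}). These counts underlie the recent computations of the degree of Frobenius pull-back for rank two bundles (cf.~\cite{Zh} and the references there).

This theory excludes $p=2$, where the structures in question are closely tied to tame ramification. The existence of a structure of level two is the key step in the proof of Belyi's theorem in characteristic two by Y.~Sugiyama and S.~Yasuda (cf.~\cite{SY}, \cite{Ho}; see also \cite{KLW}). To our knowledge, however, both the existence and the enumeration have remained open for $p=2$, $g>1$, and $N\geq 3$. Our main result solves the enumeration problem for all $g$ and $N$, and it shows that existence can fail. Here, $a(X)$ denotes the $a$-number of $X$, i.e., the dimension of the space of exact regular $1$-forms.

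\begin{intthm}[= Theorem \ref{Tmain}]\label{TA}
Suppose that $p=2$, and let $N\geq 2$.
\begin{itemize}
\item[(i)] If $X$ is general, then
\begin{align}
\#\FP_N(X)=2^{g(N-2)}.
\end{align}
\item[(ii)] If $X$ is ordinary, then $\FP_N(X)$ is nonempty.
\item[(iii)] For an arbitrary $X$, the set $\FP_3(X)$ is nonempty if and only if $a(X)$ is even. In particular, $\FP_N(X)$ is empty for all $N\geq 3$ when $a(X)$ is odd.
\end{itemize}
\end{intthm}

The case $N=2$ is known from the works just cited, and it is reproved below because we need it in families. We do not decide existence for $N\geq 4$ when $a(X)$ is positive and even. Two consequences are given at the end of the paper: a count of maximally Frobenius-destabilized bundles, and a formula for the parity of $a(X)$ in terms of the ramification of a tame map $X\to\bP^1$.

By (iii), the moduli space is not finite and flat over the moduli stack of curves, so the method used for odd $p$ does not carry over. Instead, we raise the level one step at a time. In characteristic two, the Frobenius descent of a $\bP^1$-bundle becomes a linear problem once a descent of the determinant has been chosen. We show that this problem always has a solution, which extends the existence theorem of \cite{SY}, and that any failure of uniqueness produces a nilpotent Higgs field. On a general curve such fields are excluded by a deformation argument: when $X$ is deformed to first order, its Frobenius twist stays fixed, while the $\bP^1$-bundle on that twist moves in every direction. This last step is in the spirit of G.~Laumon's proof that a general bundle is very stable (cf.~\cite{La}). The parity statement uses D.~Mumford's method for theta characteristics (cf.~\cite{Mu}), and (ii) uses M.~Raynaud's theta divisors (cf.~\cite{Ra}).

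\subsection*{Notation and Conventions}

From now on, $k$ is an algebraically closed field of characteristic $2$ and $g>1$ is an integer. A {\it curve} over a $k$-scheme $S$ of finite type is a smooth projective $S$-scheme whose geometric fibers are connected curves of genus $g$. A statement holds for a {\it general} curve if it holds on a dense open substack, which may depend on $N$, of the irreducible moduli stack $\mathfrak{M}_g$.

Let $Y$ be a curve over $S$. We denote by $Y^{(n)}$ its $n$-th Frobenius twist over $S$, by $F^n:Y\to Y^{(n)}$ the relative Frobenius morphism, and by $\cE^{(1)}$ the base change to $Y^{(1)}$ of a sheaf $\cE$ on $Y$. We identify $\cO_{Y^{(1)}}$ with the kernel of $d:\cO_Y\to\Omega_{Y/S}$. A prime on a function or a matrix denotes its derivative with respect to a local coordinate $z$; note that $f''=0$ for every $f$.

The image $\cB_Y$ of $d$ is a line bundle on $Y^{(1)}$, locally generated by $dz$. We have $F^*\cB_Y=\Omega_{Y/S}$ and $\cB_Y^{\otimes 2}=\Omega_{Y^{(1)}/S}$. Thus $\Omega_{Y^{(1)}/S}$ is the $\cO_{Y^{(1)}}$-submodule of $\Omega_{Y/S}^{\otimes 2}$ locally generated by $(dz)^2$, and $\omega^{(1)}=\omega^2$ for a $1$-form $\omega$ on $Y$. For line bundles $\cL$ on $Y$ and $\cM$ on $Y^{(1)}$, we have
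\begin{align}\label{eLine}
F^*\cL^{(1)}\cong\cL^{\otimes 2},\qquad (F^*\cM)^{(1)}\cong\cM^{\otimes 2},\qquad \det(F_*\cL)\cong\cL^{(1)}\otimes\cB_Y .
\end{align}

When $S=\Spec(k)$, we have $a(Y)=h^0(\cB_Y)$. This is also the dimension of the kernel of $F^*:H^1(\cO_{Y^{(1)}})\to H^1(\cO_Y)$, and $Y$ is {\it ordinary} if it is zero. The morphism $F^*:\Pic^d_{Y^{(1)}/S}\to\Pic^{2d}_{Y/S}$ is finite and flat of degree $2^g$. It is \'etale if the fibers of $Y$ are ordinary.

For a rank $2$ vector bundle $\cE$, we write $\bP(\cE)$ for the bundle of its rank one quotients, $\fsl(\cE)$ for the sheaf of its traceless endomorphisms, and $\pgl(\cE):=\End(\cE)/\cO$. On a curve over $k$, every $\bP^1$-bundle $P$ has the form $\bP(\cE)$. We set $\deg(P):=\deg(\cE) \bmod 2$ and call $P$ {\it even} if $\deg(P)=0$.

\section{Definition of Frobenius-projective structures}

\subsection{}\label{SSdef}

Let $X$ be a curve over $S$. We work with the following description of the structures, which is called a Frobenius-indigenous structure in \cite{Ho}. It is shown there to be equivalent to the description by atlases when $S=\Spec(k)$ and $N\geq 2$. The case $N=1$ is only auxiliary.

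\begin{defi}
A {\it structure of level $N$} on $X$ is a pair $(P,\sigma)$, where $P$ is a $\bP^1$-bundle on $X^{(N)}$ and $\sigma:X\to P$ is a lift of $F^N$ whose differential
\begin{align}\label{eKS}
T_{X/S}\to\sigma^*T_{P/X^{(N)}}
\end{align}
is an isomorphism. When $S=\Spec(k)$, we denote by $\FP_N(X)$ the set of isomorphism classes of such pairs.
\end{defi}

The map (\ref{eKS}) is defined because $dF^N=0$. In a local trivialization of $P$, the condition says that $\sigma$ is given by an \'etale map to $\bP^1_S$.

A structure $(Q,\sigma)$ of level $N+1$ has a {\it truncation} $(F^*Q,\sigma)$ of level $N$. By a {\it descent} of a $\bP^1$-bundle $P$ on a curve $Y$, we mean an isomorphism class of pairs consisting of a $\bP^1$-bundle $Q$ on $Y^{(1)}$ and an isomorphism $F^*Q\cong P$. If $(P,\sigma)$ has level $N$, then each descent of $P$ gives a structure of level $N+1$ with truncation $(P,\sigma)$.

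\begin{lemma}\label{Lrigid}
Let $(P,\sigma)$ be a structure of level $N\geq 2$ on a curve $X$ over $k$, and write $P=\bP(\cE)$.
\begin{itemize}
\item[(i)] The pair $(P,\sigma)$ has no nontrivial automorphism. Hence the fiber of $\FP_{N+1}(X)\to\FP_N(X)$ over $(P,\sigma)$ is the set of descents of $P$.
\item[(ii)] We have $h^0(\pgl(\cE))=0$ and $h^1(\pgl(\cE))=3g-3$.
\end{itemize}
\end{lemma}

\begin{proof}
In a generic trivialization of $P$, the map $\sigma$ is a function $t\in k(X)$ with $dt\neq 0$. Such a function has degree $2^N>2$ over $k(X^{(N)})$. So it is neither a fixed point of a nontrivial fractional linear transformation nor a zero of a nonzero regular vector field on $\bP^1$ over that field. This proves (i).

A global section of $\pgl(\cE)$ is a vertical vector field on $P$. It vanishes along $\sigma$ by (\ref{eKS}), since $H^0(T_{X/k})=0$, and so it is zero. The value of $h^1$ follows from the Riemann-Roch theorem.
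\end{proof}

\subsection{}

Structures of level one are described by the adjunction between $F^*$ and $F_*$, as is well known (cf.~\cite{JRXY}).

\begin{lemma}\label{Lone}
Let $\cE$ be a rank $2$ vector bundle on $X^{(1)}$. A surjection $F^*\cE\to\cL$ onto a line bundle defines a structure of level one if and only if its adjoint $\cE\to F_*\cL$ is an isomorphism. If $S=\Spec(k)$, then $F_*\cL$ is stable of degree $\deg(\cL)+g-1$.
\end{lemma}

\begin{proof}
In suitable local bases, the surjection is $(1,t)$. Write $t=t_0+t_1z$ with $t_0,t_1\in\cO_{X^{(1)}}$. Both conditions say that $t_1=t'$ is a unit. The degree is given by (\ref{eLine}). A line subbundle $\cM\subset F_*\cL$ gives a nonzero map $F^*\cM\to\cL$, so $2\deg(\cM)\leq\deg(\cL)<\deg(F_*\cL)$.
\end{proof}

\section{Relationship with the canonical theta characteristic}

\subsection{}\label{SStorsor}

Let $Y$ be a curve over $S$ and $\cE$ a rank $2$ vector bundle on $Y$. Since scalars are traceless, we may form the rank $2$ bundle
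\begin{align}
\fn(\cE):=\fsl(\cE)/\cO_Y\subset\pgl(\cE).
\end{align}
It depends only on $\bP(\cE)$. For a local section $e$ of $\cE$, the map $v\mapsto(e\wedge v)\,e$ is a section of $\fsl(\cE)\otimes\det(\cE)$. Modulo scalars, it is additive and Frobenius-semilinear in $e$. A basis $e_1,e_2$ is sent to the elementary matrices $E_{12},E_{21}$, so we obtain an isomorphism
\begin{align}\label{eN}
F^*\cE^{(1)}\otimes\det(\cE)^{-1}\cong\fn(\cE).
\end{align}

A {\it projective connection} on $\cE$ is a connection on the algebra $\End(\cE)$ relative to $S$. In a local basis it has the form $d+\mathrm{ad}(A)\,dz$, with a matrix $A$ that is well defined modulo scalars. We call it {\it dormant} if its $2$-curvature $\mathrm{ad}(A'+A^2)$ vanishes. By Cartier's theorem, $F^*$ is an equivalence between quasi-coherent sheaves on $Y^{(1)}$ and quasi-coherent sheaves on $Y$ with a connection of vanishing $2$-curvature (cf.~\cite[Theorem 5.1]{Ka}). Applied to Azumaya algebras, it identifies the descents of $\bP(\cE)$ with the dormant projective connections on $\cE$.

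Let $t=\tr(A)$, and let $b,c$ be the off-diagonal entries of $A$. These three functions determine $A$ modulo scalars. Since $A^2=tA+\det(A)$, dormancy is equivalent to
\begin{align}\label{eDormant}
t'+t^2=0,\qquad b'+tb=0,\qquad c'+tc=0 .
\end{align}
Any two local lifts of a projective connection to $\cE$ induce the same connection $d+t\,dz$ on $\det(\cE)$. The first equation in (\ref{eDormant}) says that this connection comes from a line bundle $\cM$ on $Y^{(1)}$ with $F^*\cM\cong\det(\cE)$. We call $\cM$ the {\it type} of the dormant projective connection, or of the corresponding descent.

Now fix $\cM$ and an isomorphism $F^*\cM\cong\det(\cE)$. Let $\cT_\cM$ be the Zariski sheaf of dormant projective connections that induce the canonical connection on $F^*\cM$, and set
\begin{align}
\cG_\cM:=\cE^{(1)}\otimes\cM^{-1},\qquad \cV_\cM:=\cG_\cM\otimes\cB_Y .
\end{align}
By (\ref{eLine}), the determinant of $\cG_\cM$ is trivial, so $\cV_\cM$ has Euler characteristic $0$ on each fiber. By (\ref{eN}), we have $F^*\cG_\cM=\fn(\cE)$. Thus $\cV_\cM$ is a subsheaf of $F_*(\fn(\cE)\otimes\Omega_{Y/S})$.

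\begin{lemma}\label{Ltorsor}
The sheaf $\cT_\cM$ is a torsor under $\cV_\cM$. If a global section of $\cT_\cM$ corresponds to a descent $\bP(\cE_1)$, then $\cG_\cM\cong\fn(\cE_1)$.
\end{lemma}

\begin{proof}
Call a local basis $e_1,e_2$ of $\cE$ {\it adapted} if $e_1\wedge e_2$ is the pull-back of a generator of $\cM$. Adapted bases exist locally, and in such a basis $E_{12},E_{21}$ form a basis of $\cG_\cM$. By (\ref{eDormant}), the sections of $\cT_\cM$ are given by $t=0$ and $b'=c'=0$. The sections of $\cV_\cM$ are exactly the expressions
\begin{align}\label{eSection}
u=(bE_{12}+cE_{21})\,dz,\qquad b,c\in\cO_{Y^{(1)}} .
\end{align}
This proves the first assertion.

The commutator of two traceless matrices is a scalar. Hence every section of $\cT_\cM$ induces on $\fn(\cE)$ the connection for which $E_{12},E_{21}$ are horizontal. Taking horizontal sections gives the second assertion.
\end{proof}

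\subsection{}\label{SSdescent}

For the rest of this section, let $S=\Spec(k)$. The possible types then form the finite set
\begin{align}
\Lambda(\cE):=\{\cM\in\Pic(Y^{(1)})\mid F^*\cM\cong\det(\cE)\}.
\end{align}
The choice of the isomorphism is irrelevant, as it is unique up to a constant. The set $\Lambda(\cE)$ is nonempty exactly when $\deg(\cE)$ is even, and it then has $2^g$ elements if $Y$ is ordinary.

We shall use two constructions on $\cV_\cM$. First, the commutator of lifts to $\fsl(\cE)\otimes\Omega_{Y/k}$ defines a pairing $\cV_\cM\times\cV_\cM\to\Omega_{Y^{(1)}/k}$. In the notation of (\ref{eSection}), it is
\begin{align}\label{ePair}
\langle u_1,u_2\rangle=(b_1c_2+c_1b_2)\,(dz)^2,
\end{align}
so it is alternating and perfect.

Second, each section $u$ of $\cV_\cM$ has a unique lift $\widetilde u$ to $\fsl(\cE)\otimes\Omega_{Y/k}$ whose square is zero. Indeed, as $k$ is perfect, we may write $b=w_1^2$ and $c=w_2^2$ with $w_1,w_2\in\cO_Y$, and the lift is
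\begin{align}\label{eLift}
\widetilde u=\begin{pmatrix} w_1w_2 & w_1^2\\ w_2^2 & w_1w_2\end{pmatrix}dz .
\end{align}
By uniqueness, a global section $u$ gives a global nilpotent Higgs field $\widetilde u$. For a local endomorphism $x$ of $\cE$, we have
\begin{align}\label{eSquare}
\langle x^{(1)}u,u\rangle=\tr(x\widetilde u)^2,
\end{align}
since both sides equal $(w\wedge xw)^2(dz)^2$ for the vector $w=(w_1,w_2)$.

\begin{prop}\label{Pdescent}
Let $\cM\in\Lambda(\cE)$.
\begin{itemize}
\item[(i)] The descents of $\bP(\cE)$ of type $\cM$ form a nonempty affine space under $H^0(\cV_\cM)$.
\item[(ii)] Each of them has degree $h^0(\cV_\cM) \bmod 2$.
\end{itemize}
In particular, a $\bP^1$-bundle on $Y$ has a descent if and only if it is even.
\end{prop}

\begin{proof}
For (i), we must show that the class of $\cT_\cM$ in $H^1(\cV_\cM)$ is zero. Choose local sections $\nabla_i$ of $\cT_\cM$ on an open covering. By Serre duality for (\ref{ePair}), it suffices to show that $\langle\nabla_j-\nabla_i,u\rangle$ is a coboundary in $\Omega_{Y^{(1)}/k}$ for every $u\in H^0(\cV_\cM)$.

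Give $\Omega_{Y/k}=F^*\cB_Y$ its canonical connection, for which $dz$ is horizontal. Then
\begin{align}
\beta_i:=\nabla_i(\widetilde u)
\end{align}
is a local section of $\End(\cE)\otimes\Omega_{Y/k}^{\otimes 2}$. Let $b_i,c_i$ be the coefficients of $\nabla_i$ in an adapted basis. By (\ref{eLift}), $\beta_i$ is the scalar
\begin{align}
\big((w_1w_2)'+b_ic+c_ib\big)\,(dz)^2 .
\end{align}
The coefficient has derivative zero, so $\beta_i$ is a section of $\Omega_{Y^{(1)}/k}$. Moreover, $\beta_j-\beta_i=\langle\nabla_j-\nabla_i,u\rangle$. This proves (i).

Assertion (ii) follows from the second assertion of Lemma \ref{Ltorsor} and from Lemma \ref{Lparity} below.
\end{proof}

It remains to supply the parity statement used in (ii).

\begin{lemma}\label{Lparity}
For every rank $2$ vector bundle $\cE_1$ on $Y^{(1)}$, we have
\begin{align}
h^0(\fn(\cE_1)\otimes\cB_Y)\equiv\deg(\cE_1)\pmod 2 .
\end{align}
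\end{lemma}

\begin{proof}
By (\ref{eN}) and the projection formula, the left-hand side equals $h^0(\mathcal{W})$ for the bundle
\begin{align}
\mathcal{W}:=\cE_1^{(1)}\otimes F_*(\det(\cE_1)^{-1}\otimes\cB_Y)
\end{align}
on $Y^{(2)}$. Both factors have rank $2$. By (\ref{eLine}) and the equality $\cB_{Y^{(1)}}=\cB_Y^{(1)}$, the product of their determinants is $\Omega_{Y^{(2)}/k}$. Hence the determinant of a $2\times 2$ tensor is a quadratic form $q:\mathcal{W}\to\Omega_{Y^{(2)}/k}$ with perfect polar form. This construction works for families of bundles $\cE_1$.

We claim that $h^0(\mathcal{W}) \bmod 2$ is constant in a family parametrized by a connected variety. The argument is that of \cite[\S\,1]{Mu}. Choose an effective divisor $D$ on $Y^{(2)}$ such that $H^0(\mathcal{W}(-D))=H^1(\mathcal{W}(D))=0$ throughout the family. The sum of the residues of $q$ is a nondegenerate quadratic form on $H^0(\mathcal{W}(D)/\mathcal{W}(-D))$, which has dimension $8\deg(D)$. The subspaces
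\begin{align}
H^0(\mathcal{W}/\mathcal{W}(-D))\qquad\text{and}\qquad H^0(\mathcal{W}(D))
\end{align}
have dimension $4\deg(D)$ and vary as subbundles. The quadratic form vanishes on the first by regularity and on the second by the residue theorem. Their intersection is $H^0(\mathcal{W})$. In every characteristic, the half-dimensional totally singular subspaces of a nondegenerate quadratic space form two connected families, and two of them lie in the same family exactly when their intersection has even codimension in each (cf.~\cite[\S\S\,1--2]{De}). The claim follows.

Tensoring $\cE_1$ with a line bundle does not change the assertion, and any two rank $2$ bundles of equal degree occur in a connected family. So we may assume that $\cE_1=\cO\oplus\cL$ for a line bundle $\cL$. Then $\fn(\cE_1)=\cL\oplus\cL^{-1}$. By Serre duality,
\begin{align}
h^0(\fn(\cE_1)\otimes\cB_Y)=h^0(\cL\otimes\cB_Y)+h^1(\cL\otimes\cB_Y),
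\end{align}
which is congruent to $\chi(\cL\otimes\cB_Y)=\deg(\cL)$ modulo $2$.
\end{proof}

\subsection{}

We now apply Proposition \ref{Pdescent} to the lowest levels.

\begin{prop}\label{Ptwo}
Let $X$ be a curve over $k$.
\begin{itemize}
\item[(i)] The set $\FP_2(X)$ is nonempty. It has exactly one element if $X$ is ordinary.
\item[(ii)] Every $(P,\sigma)\in\FP_2(X)$ satisfies $\deg(P)\equiv a(X)\pmod 2$.
\item[(iii)] The set $\FP_3(X)$ is nonempty if and only if $a(X)$ is even.
\end{itemize}
\end{prop}

\begin{proof}
Fix a line bundle $\cL$ of degree $g-1$ on $X$, and put $Y:=X^{(1)}$ and $\cE:=F_*\cL$. By Lemma \ref{Lone}, we obtain an even structure $(\bP(\cE),\sigma)$ of level one. Every even structure of level one is isomorphic to this one. Indeed, it comes from a line bundle whose degree is congruent to $g-1$ modulo $2$, and such a line bundle differs from $\cL$ by a Frobenius pull-back. Therefore, every structure of level two arises from a descent of $\bP(\cE)$. Descents exist by Proposition \ref{Pdescent}.

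Let $\cM\in\Lambda(\cE)$. We have $\cE^{(1)}=F_*\cL^{(1)}$, $F^*\cM\cong\cL^{(1)}\otimes\cB_X$, and $F^*\cB_Y=\Omega_{Y/k}=\cB_X^{\otimes 2}$. The projection formula gives
\begin{align}\label{eBase}
\cV_\cM\cong F_*(\cL^{(1)}\otimes F^*\cM^{-1}\otimes F^*\cB_Y)\cong F_*\cB_X .
\end{align}
Hence $h^0(\cV_\cM)=a(X)$, and (ii) follows from Proposition \ref{Pdescent}, (ii). By the last assertion of that proposition, a structure of level two extends to level three exactly when it is even. This gives (iii).

Suppose finally that $X$ is ordinary. By (\ref{eBase}), there is exactly one descent of each type. Let $\eta$ be a line bundle on $Y$ with $F^*\eta\cong\cO_X$. The resulting isomorphism $\cE\otimes\eta\cong\cE$ induces an automorphism of $(\bP(\cE),\sigma)$. Any local connection on $\eta$ induces the canonical connection on $\eta^{\otimes 2}=F^*\eta^{(1)}$. So this automorphism carries the descent of type $\cM$ to that of type $\cM\otimes\eta^{(1)}$. The bundles $\eta^{(1)}$ exhaust the kernel of $F^*:\Pic(Y^{(1)})\to\Pic(Y)$. Thus all descents give isomorphic structures.
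\end{proof}

\subsection{}

On an ordinary curve, the type can always be chosen so that the descent is again even.

\begin{prop}\label{Pordinary}
If $X$ is an ordinary curve over $k$, then $\FP_N(X)$ is nonempty for every $N$.
\end{prop}

\begin{proof}
We construct by induction a structure $(\bP(\cE),\sigma)$ of level $N$ with $\cE$ semistable of even degree. For $N=1$, use Lemma \ref{Lone}. Given such a structure of level $N$, Lemma \ref{Ltheta} below provides $\cM\in\Lambda(\cE)$ with $h^0(\cV_\cM)=0$. By Proposition \ref{Pdescent}, there is a descent $\bP(\cE_1)$ of type $\cM$, and it is even. Since $F^*\cE_1$ is a twist of $\cE$ by a line bundle, $\cE_1$ is semistable.
\end{proof}

The required lemma rests on the canonical basis of theta functions of order two on an ordinary Jacobian (cf.~\cite{LP}).

\begin{lemma}\label{Ltheta}
Let $\cE$ be a semistable bundle of rank $2$ and even degree on an ordinary curve $Y$ over $k$. Then $h^0(\cV_\cM)=0$ for some $\cM\in\Lambda(\cE)$.
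\end{lemma}

\begin{proof}
Let $J:=\Pic^0_{Y^{(1)}/k}$, and let $\Theta\subset J$ be the theta divisor defined by the condition $h^0(\cB_Y\otimes\eta)\neq 0$. The kernel $K\subset J(k)$ of $F^*$ has order $2^g$, and it is killed by $2$ by (\ref{eLine}). As $Y$ is ordinary, $0\notin\Theta$. On the other hand, every nonzero $\eta\in K$ lies on $\Theta$, by the exact sequence
\begin{align}
0\to\eta\to F_*F^*\eta\ (\cong F_*\cO_Y)\to\cB_Y\otimes\eta\to 0 .
\end{align}
Hence, for each $\eta\in K$, twice the translate of $\Theta$ by $\eta$ is a member of $|2\Theta|$ that contains all the points of $K$ except $\eta$. Since $h^0(\cO_J(2\Theta))=2^g$, restriction of sections to $K$ is bijective. In particular, no member of $|2\Theta|$ contains $K$.

Fix $\cM_0\in\Lambda(\cE)$. The bundle $\cV_{\cM_0}$ is semistable of rank $2$ and Euler characteristic $0$. By Raynaud's theorem (cf.~\cite[Proposition 1.6.2]{Ra}), the tensor product of such a bundle with a general element of $J$ has no nonzero section. So the locus where $h^0(\cV_{\cM_0}\otimes\eta)\neq 0$ is the support of the divisor defined by the determinant of cohomology. This divisor belongs to $|2\Theta|$, because $\cV_{\cM_0}$ has the same rank and determinant as $\cB_Y^{\oplus 2}$. It therefore misses some $\eta\in K$, and we take $\cM:=\cM_0\otimes\eta^{-1}$.
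\end{proof}

\section{Computation via the Kodaira-Spencer map}

By Lemma \ref{Lrigid} and Proposition \ref{Pdescent}, an even structure of level $N\geq 2$ on an ordinary curve has exactly $2^g$ extensions to level $N+1$, all of them even, provided that $h^0(\cV_\cM)=0$ for {\it every} type $\cM$. In this section, we prove this vanishing on a general curve.

\subsection{}\label{SSks}

Let $S$ be a smooth irreducible $k$-variety with an \'etale morphism to $\mathfrak{M}_g$, and suppose that the corresponding curve $\cX$ over $S$ has ordinary fibers. Let $(\bP(\cE),\sigma)$ be a structure of level $N\geq 2$ on $\cX$.

For a closed point $s\in S$, put $X:=\cX_s$, $Y:=X^{(N)}$, and $\cE_s:=\cE|_Y$. Let $R$ be $k[\tau]/(\tau^2)$ or $k[\tau]/(\tau^3)$, and consider a morphism $\Spec(R)\to S$ centered at $s$. The $N$-th power of the Frobenius endomorphism of $R$ kills $\tau$. Hence there is a canonical identification
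\begin{align}\label{eConst}
\cX_R^{(N)}=Y\times_k\Spec(R),
\end{align}
and $\cE_R$ is a deformation of $\cE_s$ on the {\it fixed} curve $Y$. We thus obtain a $k$-linear Kodaira-Spencer map
\begin{align}
\kappa:T_sS\to H^1(Y,\End(\cE_s)).
\end{align}

\begin{prop}\label{Pgeneric}
Let $\cM$ be a line bundle on $\cX^{(N+1)}$ with $F^*\cM\cong\det(\cE)$. Then $\cV_\cM$ has no nonzero section on the fiber over a general closed point of $S$.
\end{prop}

\begin{proof}
Assume the contrary. After shrinking $S$, the dimension of the space of sections on the fibers is constant and positive. Fix a closed point $s$, write $\cV$ for the restriction of $\cV_\cM$ to the fiber $Y^{(1)}$, and take a nonzero $u\in H^0(\cV)$. By Grauert's theorem, $u$ extends to a section of $\cV_\cM$ over a neighborhood of $s$.

First, we choose a direction in $S$. The Higgs field $\widetilde u$ has nonzero image in $H^0(\pgl(\cE_s)\otimes\Omega_{Y/k})$, and the trace form identifies this space with the dual of $H^1(\fsl(\cE_s))$. So there is $\xi\in H^1(\fsl(\cE_s))$ with $\tr(\xi\widetilde u)\neq 0$ in $H^1(\Omega_{Y/k})$. By Lemma \ref{Lversal} below, there is $v\in T_sS$ such that $x:=\kappa(v)$ differs from the image of $\xi$ by a class coming from $H^1(\cO_Y)$. Since both the scalars and $\widetilde u$ are traceless, we have
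\begin{align}\label{eChoice}
\tr(x)=0\ \text{ in }H^1(\cO_Y),\qquad \tr(x\widetilde u)\neq 0\ \text{ in }H^1(\Omega_{Y/k}).
\end{align}

Next, let $R=k[\tau]/(\tau^3)$. Since $S$ is smooth, $v$ extends to a morphism $\Spec(R)\to S$. By (\ref{eConst}), the curves $\cX_R^{(N)}$ and $\cX_R^{(N+1)}$, the Frobenius morphism between them, and the sheaf $\cB$ are all constant. We examine the other two factors of $\cV_\cM$ over $R$.
\begin{itemize}
\item The bundle $\cE_R^{(1)}$ is the base change of $\cE_R$ by the Frobenius endomorphism of $R$, which sends $\tau$ to $\tau^2$ and $\tau^2$ to $0$. So it is obtained from the constant family by regluing with a cocycle $1+\tau^2x^{(1)}$.
\item The first-order class of $\cM_R$ is sent by $F^*$ to that of $\det(\cE_R)$, which is $\tr(x)=0$. As $Y$ is ordinary, $F^*$ is injective on $H^1(\cO_{Y^{(1)}})$. So $\cM_R$ is constant modulo $\tau^2$, and it is given by a cocycle $1+\tau^2\mu$ with $\mu\in H^1(\cO_{Y^{(1)}})$.
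\end{itemize}
Thus, over $R$, the bundle $\cV_\cM$ is the deformation of $\cV$ given by $1+\tau^2(x^{(1)}+\mu)$. As $u$ extends over $R$, we obtain
\begin{align}
x^{(1)}u+\mu u=0\quad\text{in }H^1(\cV).
\end{align}
Pair this equality with $u$. The second term contributes zero, since (\ref{ePair}) is alternating. By (\ref{eSquare}), the first term contributes $\tr(x\widetilde u)^{(1)}\in H^1(\Omega_{Y^{(1)}/k})$. This class is nonzero by (\ref{eChoice}), which is a contradiction.
\end{proof}

We now prove the property of $\kappa$ used above.

\begin{lemma}\label{Lversal}
The composite of $\kappa$ with $H^1(\End(\cE_s))\to H^1(\pgl(\cE_s))$ is an isomorphism.
\end{lemma}

\begin{proof}
Both spaces have dimension $3g-3$ by Lemma \ref{Lrigid}, (ii), so it is enough to prove injectivity. Let $v$ lie in the kernel, and regard it as a morphism $\Spec(R)\to S$ with $R=k[\tau]/(\tau^2)$. Put $P:=\bP(\cE_s)$. By assumption, we may identify $\bP(\cE_R)$ with the trivial deformation $P_R:=P\times_k\Spec(R)$. We then have two morphisms
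\begin{align}
\sigma_R:\cX_R\to P_R,\qquad \sigma_s\times\mathrm{id}:X\times_k\Spec(R)\to P_R,
\end{align}
which agree modulo $\tau$.

Trivialize $P$ over an open subset $U\subset Y$. Over $U$, the two morphisms give \'etale maps to $\bP^1_R$ with the same reduction. Hence, over $U$, there is a unique isomorphism $\varphi_U$ from $\cX_R$ to $X\times_k\Spec(R)$ that lifts the identity and is compatible with these maps. Its $N$-th Frobenius twist depends only on its reduction, and so it is the identity under (\ref{eConst}). Thus $\varphi_U$ also commutes with $F^N$, and consequently
\begin{align}
(\sigma_s\times\mathrm{id})\circ\varphi_U=\sigma_R .
\end{align}
This condition determines $\varphi_U$ and does not involve the trivialization. So the $\varphi_U$ glue, and $\cX_R$ is the trivial deformation of $X$. Since $S$ is \'etale over $\mathfrak{M}_g$, we conclude that $v=0$.
\end{proof}

\subsection{}

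To iterate Proposition \ref{Pgeneric}, we need the descents to be defined over a base that is still \'etale over $\mathfrak{M}_g$. By {\it localizing} a smooth irreducible variety $S$, we mean replacing it with a nonempty irreducible affine scheme \'etale over it.

\begin{lemma}\label{Lfamily}
Let $Y$ be a curve with ordinary fibers over a smooth irreducible $k$-variety $S$, and let $\cE$ be a rank $2$ vector bundle on $Y$ of even degree on the fibers.
\begin{itemize}
\item[(i)] After localizing $S$, there are $2^g$ line bundles $\cM$ on $Y^{(1)}$ with $F^*\cM\cong\det(\cE)$ whose restrictions exhaust $\Lambda(\cE_s)$ for each closed point $s$.
\item[(ii)] If $\cM$ is one of them and $\cV_\cM$ has no nonzero section on any fiber, then, after localizing $S$, there is a descent of $\bP(\cE)$ of type $\cM$ that has the form $\bP(\cE_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The inverse image of $\det(\cE)$ under $F^*:\Pic_{Y^{(1)}/S}\to\Pic_{Y/S}$ is finite \'etale of degree $2^g$ over $S$. After localizing, it splits and its sections are represented by line bundles. Their pull-backs differ from $\det(\cE)$ by line bundles coming from $S$, which we may assume to be trivial. This proves (i).

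In (ii), the bundle $\cV_\cM$ has no cohomology on the fibers, since its Euler characteristic is $0$. If $S$ is affine, then $H^1(Y^{(1)},\cV_\cM)=0$. So the torsor $\cT_\cM$ has a global section, which gives a descent $Q$. The projectivization morphism from the stack of rank $2$ bundles on $Y^{(1)}/S$ to the stack of $\bP^1$-bundles is smooth, because $H^2(\cO)$ vanishes on a curve, and it is surjective by Tsen's theorem. It therefore has sections \'etale locally, and $Q\cong\bP(\cE_1)$ after localizing.
\end{proof}

We can now prove the main result.

\begin{thm}[= Theorem \ref{TA}]\label{Tmain}
Let $X$ be a curve over $k$ of genus $g>1$, and let $N\geq 2$.
\begin{itemize}
\item[(i)] If $X$ is general, then $\#\FP_N(X)=2^{g(N-2)}$, and all these structures are even.
\item[(ii)] If $X$ is ordinary, then $\FP_N(X)$ is nonempty.
\item[(iii)] The set $\FP_3(X)$ is nonempty if and only if $a(X)$ is even. If $a(X)$ is odd, then $\FP_N(X)$ is empty for all $N\geq 3$.
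\end{itemize}
\end{thm}

\begin{proof}
Assertion (ii) is Proposition \ref{Pordinary}. Assertion (iii) follows from Proposition \ref{Ptwo} by truncation. For (i), we prove the following statement by induction on $N$.
\begin{quote}
There are $S$ and $\cX$ as in \S\,\ref{SSks}, and $2^{g(N-2)}$ structures $(\bP(\cE_\alpha),\sigma_\alpha)$ of level $N$ on $\cX$, with each $\cE_\alpha$ of even degree, whose restrictions represent every element of $\FP_N(\cX_s)$ exactly once for each closed point $s$.
\end{quote}
This suffices, because the image of $S$ in $\mathfrak{M}_g$ is open and dense.

Let $N=2$. The ordinary locus of $\mathfrak{M}_g$ is open and dense. Choose $S$ \'etale over it such that $\cX$ carries a line bundle $\cL$ of degree $g-1$. Apply Lemma \ref{Lfamily} to $F_*\cL$; the hypothesis of its second assertion holds by (\ref{eBase}). Together with Lemma \ref{Lone}, this gives a structure of level two on $\cX$. By Proposition \ref{Ptwo}, on each closed fiber it is even and it is the only such structure.

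Suppose that the statement holds for $N$. By Lemma \ref{Lfamily}, (i), we may assume that the $2^g$ types $\cM$ of each $\cE_\alpha$ are defined over $S$. By Proposition \ref{Pgeneric}, we may further assume that none of the finitely many bundles $\cV_\cM$ has a nonzero section on any fiber. Lemma \ref{Lfamily}, (ii), then gives, after localizing, one structure of level $N+1$ on $\cX$ for each pair $(\alpha,\cM)$. By Lemma \ref{Lrigid}, (i), and Proposition \ref{Pdescent}, their restrictions to each closed fiber are even and represent every element of $\FP_{N+1}(\cX_s)$ exactly once. Their number is $2^{g(N-2)}\cdot 2^g$, which completes the induction.
\end{proof}

For example, suppose that $X$ has genus $2$ or is a plane quartic. Then $a(X)=h^0(\cB_X)\leq 1$, because $\cB_X$ has degree $g-1$. So, for every $N\geq 3$, such a curve has a structure of level $N$ if and only if it is ordinary.

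In terms of vector bundles, the count takes the following form.

\begin{cor}
Let $N\geq 2$, and let $X$ be a general curve over $k$. Up to isomorphism, there are exactly $2^{g(N-1)}$ rank $2$ bundles $\cE$ on $X^{(N)}$ with trivial determinant such that $(F^{N-1})^*\cE$ is semistable and $(F^N)^*\cE$ has a line subbundle of degree $g-1$.
\end{cor}

\begin{proof}
Let $\cE$ be such a bundle. The subbundle is unique, being the Harder-Narasimhan subbundle, and the quotient $\cL$ has degree $1-g$. The adjoint $(F^{N-1})^*\cE\to F_*\cL$ is a nonzero map from a semistable bundle to a stable bundle of the same rank and degree, so it is an isomorphism. By Lemma \ref{Lone}, $\cE$ defines a structure of level $N$.

Conversely, every structure of level $N$ is even, so it has the form $(\bP(\cE),\sigma)$ with $\det(\cE)$ trivial. This $\cE$ has the stated properties by (\ref{eKS}) and Lemma \ref{Lone}. It is unique up to tensoring with one of the $2^g$ line bundles $\eta$ of order dividing $2$. An isomorphism $\cE\otimes\eta\cong\cE$ induces an automorphism of $\bP(\cE)$ that preserves $\sigma$. This automorphism is the identity by Lemma \ref{Lrigid}, which forces $\eta$ to be trivial. Hence the number of bundles is $2^g\cdot 2^{g(N-2)}$.
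\end{proof}

Finally, Proposition \ref{Ptwo} yields an analogue in characteristic two of J.-P.~Serre's formula for the parity of the theta characteristic attached to a covering with odd ramification (cf.~\cite{Se}).

\begin{cor}
Let $X$ be a curve over $k$, and let $f:X\to\bP^1$ be a finite separable morphism whose ramification indices $e_x$ are all odd. Then
\begin{align}
a(X)\equiv\sum_{x\in X(k)}\frac{e_x^2-1}{8}\pmod 2 .
\end{align}
\end{cor}

\begin{proof}
For each ramification point $x$, write $e_x=4m_x\pm 1$. Choose $\gamma_x\in\mathrm{PGL}_2(k)$ with $\gamma_x(f(x))=0$, and choose a uniformizer $y_x$ of $X^{(2)}$ at the image of $x$. The function $y_x^{-m_x}\gamma_x(f)$ has order $\pm 1$ at $x$, so it is \'etale at $x$ as a map to $\bP^1$.

Reglue the trivial $\bP^1$-bundle on $X^{(2)}$ at these points by the transformations $T\mapsto y_x^{-m_x}\gamma_x(T)$. We obtain a $\bP^1$-bundle $P$ with $\deg(P)\equiv\sum_x m_x$, and $f$ defines a structure $(P,\sigma)$ of level two. Since $(e_x^2-1)/8=2m_x^2\pm m_x$, the assertion follows from Proposition \ref{Ptwo}, (ii).
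\end{proof}

\begin{thebibliography}{JRXY}

\bibitem[De]{De} P.~Deligne, {\it Quadriques}, Expos\'e XII in SGA 7 II, Lecture Notes in Math. {\bf 340}, Springer, 1973.

\bibitem[Ho]{Ho} Y.~Hoshi, {\it Frobenius-projective structures on curves in positive characteristic}, Publ. Res. Inst. Math. Sci. {\bf 56} (2020), 401--430.

\bibitem[JRXY]{JRXY} K.~Joshi, S.~Ramanan, E.~Z.~Xia, J.-K.~Yu, {\it On vector bundles destabilized by Frobenius pull-back}, Compos. Math. {\bf 142} (2006), 616--630.

\bibitem[Ka]{Ka} N.~M.~Katz, {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 39} (1970), 175--232.

\bibitem[KLW]{KLW} K.~S.~Kedlaya, D.~Litt, J.~Witaszek, {\it Tamely ramified morphisms of curves and Belyi's theorem in positive characteristic}, Int. Math. Res. Not. IMRN (2023).

\bibitem[LP]{LP} Y.~Laszlo, C.~Pauly, {\it The action of the Frobenius map on rank $2$ vector bundles in characteristic $2$}, J. Algebraic Geom. {\bf 11} (2002), 219--243.

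\bibitem[La]{La} G.~Laumon, {\it Un analogue global du c\^one nilpotent}, Duke Math. J. {\bf 57} (1988), 647--671.

\bibitem[Mo]{Mo} S.~Mochizuki, {\it Foundations of $p$-adic Teichm\"uller theory}, AMS/IP Stud. Adv. Math. {\bf 11}, Amer. Math. Soc., 1999.

\bibitem[Mu]{Mu} D.~Mumford, {\it Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 181--192.

\bibitem[Ra]{Ra} M.~Raynaud, {\it Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France {\bf 110} (1982), 103--125.

\bibitem[Se]{Se} J.-P.~Serre, {\it Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 311} (1990), 547--552.

\bibitem[SY]{SY} Y.~Sugiyama, S.~Yasuda, {\it Belyi's theorem in characteristic two}, Compos. Math. {\bf 156} (2020), 325--339.

\bibitem[W1]{W1} Y.~Wakabayashi, {\it An explicit formula for the generic number of dormant indigenous bundles}, Publ. Res. Inst. Math. Sci. {\bf 50} (2014), 383--409.

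\bibitem[W2]{W2} Y.~Wakabayashi, {\it Arithmetic liftings and 2d TQFT for dormant opers of higher level}, arXiv:2209.08528.

\bibitem[Zh]{Zh} S.~Zhang, {\it Polynomiality of the generalized Verschiebung degree}, arXiv:2606.26070.

\end{thebibliography}

\end{document}
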